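\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}

\title{Polarization tune-out trapping without a scattering floor for a lanthanide-alkali mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Species-selective optical potentials are a central tool for quantum gas mixtures, and their quality is measured by the photon scattering per unit trap depth.
For erbium and lithium, this ratio has a floor that no infrared tune-out wavelength can pass, however narrow the line that produces it.
Here we show theoretically how to remove the floor.
Two beams whose polarizations are orthogonal with respect to the polarizability tensor of Er form a lattice for Li and none for Er.
No resonance is needed, so the scattering per depth falls as the inverse cube of the wavelength.
With the Er anisotropy measured at 1064~nm as input, we predict $0.05$~mHz/$\mu$K at $10.6~\mu$m.
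This is about one hundred times below the demonstrated 841~nm tune-out and ten times below the floor of all electric-dipole tune-out wavelengths.
The scheme saturates a general bound and extends to arbitrary band-limited potentials, at the price of a smooth light shift common to both species.
\end{abstract}

\maketitle

Mixtures of ultracold atoms give access to impurity physics, mediated interactions and new cooling methods~\cite{baroni}.
Many of these applications call for a potential that acts on one component only.
The standard solution is a tune-out wavelength, where the polarizability of the other component crosses zero~\cite{leblanc}.
Its figure of merit is $\gamma/U$, the larger of the two peak photon scattering rates divided by the depth of the selective potential.
Tune-outs between the broad lines of alkali atoms~\cite{catani,vaidya} are strongly dissipative.
De Martino \textit{et al.}\ gained an order of magnitude by trapping Li at a tune-out of Er next to the narrow 841~nm line, with $\gamma/U\approx8$~mHz/$\mu$K~\cite{demartino} (we quote energies in temperature units).
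That trap has since been used to compress a Fermi gas isothermally to $T/T_F\approx0.024$~\cite{karpov}.
Both works propose the still narrower Er line at 1299~nm~\cite{patscheider} as the next step.
Further in the infrared, the magnetic-dipole lines of Er at 1437~nm and of Dy at 2419~nm are predicted to give light shifts that can match the electric one~\cite{orellana}, and hence further tune-outs.
All of these options tie the laser frequency to an atomic resonance.

Here we show that the resonance is what limits them, and we construct a tune-out that does without it.
We cancel the interference term of the Er light shift by a choice of polarizations, using the anisotropy that Er retains down to zero frequency.
The wavelength is then a free parameter, and $\gamma/U\propto\lambda^{-3}$ has no lower limit (see Table~\ref{tab}).
The ingredients are familiar.
Crossed linear polarizations are used for spin-dependent lattices of alkali atoms~\cite{mandel,mckay}, and ``magic'' polarizations cancel differential light shifts~\cite{kotochigova,kim}.
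The anisotropy of Er has been suggested as a resource for species-dependent traps~\cite{becher}, and CO$_2$-laser traps are known for their low scattering~\cite{takekoshi,ohara}.
To our knowledge, the resonance-free cancellation for a mixture, its optimality and its extension to general potentials are new.

We first quantify the floor.
Ground-state Li has an isotropic polarizability $\alpha_\text{Li}$.
A field $\mathrm{Re}[\bm E e^{-i\omega t}]$ with $k=\omega/c=2\pi/\lambda$ shifts it by $U_\text{Li}=-\alpha_\text{Li}|\bm E|^2/4$, and the induced dipole scatters photons at the Rayleigh rate~\cite{takekoshi}
\begin{equation}
\gamma_\text{Li}=R\,|U_\text{Li}|,\qquad R=\frac{k^3\alpha_\text{Li}}{3\pi\epsilon_0\hbar}.
\label{eq:R}
\end{equation}
The depth of a trap cannot exceed its peak light shift, so $\gamma/U\geq R$.
We consider attractive infrared traps, $\lambda>671$~nm, for which $R$ increases with frequency.
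The polarizability of Er is positive for every polarization below its first electric-dipole (E1) line at 1393~nm~\cite{sm}.
Any E1 tune-out wavelength is therefore shorter than this and has $\gamma/U\geq0.50$~mHz/$\mu$K.

The width of the Er line does not enter this bound.
At 841~nm, Eq.~\eqref{eq:R} gives $4.8$~mHz/$\mu$K.
We use this value as our benchmark, since the larger one in Ref.~\cite{demartino} relies on the rotating-wave approximation.
Moving to 1299~nm lowers it only by a factor of 7.4.
Forbidden lines cannot reach beyond the lowest excited level, which lies at 1986~nm in Er and at 2419~nm in Dy.
Nor does it help to make Er scatter less.
In $\sigma^-$ light its scattering at the tune-out vanishes altogether~\cite{sm}, but Eq.~\eqref{eq:R} still holds for Li.

\begin{table}[t]
\caption{Dissipation in selective traps for Li.
The first five rows are lower bounds from Eq.~\eqref{eq:R} for tune-out wavelengths.
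The last row is the value reached by the polarization tune-out, Eq.~\eqref{eq:main}, for $\eta=1.8\%$.
The last column measures the recoil heating of Li, with $E_r=\hbar^2k^2/2m_\text{Li}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\lambda$ & $\gamma/U$ & $2E_r\gamma/U$\\
 & (nm) & (mHz/$\mu$K) & (nK/$\mu$K\,s)\\
\hline
Er, realized~\cite{demartino} & 841 & 4.8 & 22\\
Er, proposed~\cite{demartino,karpov} & 1299 & 0.65 & 1.2\\
Er, lowest E1 line & 1393 & 0.50 & 0.83\\
Er, lowest level & 1986 & 0.15 & 0.12\\
Dy, lowest level & 2419 & 0.080 & 0.044\\
Er, this work & 10\,600 & 0.049 & 0.0014
\end{tabular}
\end{ruledtabular}
\end{table}

To pass the floor, we ask only that the Er potential be constant, which is enough for the force to vanish.
We take bosonic Er in its lowest state $|J,m_J\rangle=|6,-6\rangle$, in a bias field along $\hat{\bm z}$.
Its light shift is $U_\text{Er}=-\bm E^\dagger\bm\alpha\bm E/4$.
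In any plane containing $\hat{\bm z}$, spanned by $\hat{\bm z}$ and $\hat{\bm x}$, the tensor $\bm\alpha$ is diagonal.
Its entries are $\alpha_\parallel=\alpha_s+\alpha_t$ and $\alpha_\perp=\alpha_s-\alpha_t/2$, where $\alpha_s$ and $\alpha_t$ are the scalar and tensor polarizabilities.
Since $\alpha_t<0$ for Er, we define
\begin{equation}
\eta=1-\frac{\alpha_\parallel}{\alpha_\perp}>0,\qquad \rho=\sqrt{1-\eta}.
\end{equation}
Now superimpose two plane waves with linear polarizations along $\hat{\bm z}\pm\rho\hat{\bm x}$ and wave vectors $\bm k_\pm$, for example $\pm k\hat{\bm y}$.
With $\Phi=(\bm k_+-\bm k_-)\cdot\bm r+\phi$ and equal amplitudes, the field is
\begin{equation}
\bm E=\mathcal E\left[\hat{\bm z}\cos\frac{\Phi}{2}+i\rho\,\hat{\bm x}\sin\frac{\Phi}{2}\right]
\label{eq:field}
\end{equation}
up to a scalar phase factor.
Because $\rho^2\alpha_\perp=\alpha_\parallel$, the two potentials are
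\begin{align}
U_\text{Er}&=-\tfrac14\alpha_\parallel\mathcal E^2,\label{eq:UEr}\\
U_\text{Li}&=-\tfrac14\alpha_\text{Li}\mathcal E^2\left[1-\eta\sin^2\frac{\Phi}{2}\right].\label{eq:ULi}
\end{align}
Li sees a lattice of depth $U=\eta\alpha_\text{Li}\mathcal E^2/4$, and Er sees none.
Where the intensity is lower, the polarization points along the axis on which Er is more polarizable, and the two effects compensate exactly.

The tune-out is thus an angle.
The polarizations enclose $\theta_0$, with
\begin{equation}
\cos\theta_0=\frac{\eta}{2-\eta}.
\label{eq:angle}
\end{equation}
This condition reads $(\hat{\bm z}+\rho\hat{\bm x})\cdot\bm\alpha\,(\hat{\bm z}-\rho\hat{\bm x})=0$, so the Er interference term also vanishes for unequal beam powers.
In the far infrared Er scatters less than Li at every point~\cite{sm}.
Equations~\eqref{eq:R} and~\eqref{eq:ULi} then give our main result,
\begin{equation}
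\frac{\gamma}{U}=\frac{R}{\eta}=\frac{8\pi^2}{3\epsilon_0\hbar}\,\frac{\alpha_\text{Li}}{\eta\,\lambda^3}.
\label{eq:main}
\end{equation}
Both $\alpha_\text{Li}$ and $\eta$ approach nonzero static values at long wavelengths, so $\gamma/U$ can be made arbitrarily small.

No other light field of the same wavelength does appreciably better.
Let $0<\alpha_\text{min}\leq\alpha_\text{max}$ be the extreme eigenvalues of $\bm\alpha$.
Consider any coherent or incoherent combination of beams, and write $I$ for the sum of $|\bm E|^2$ over its incoherent parts.
Let $\bm r_1$ be the bottom of a Li well and $\bm r_2$ a point on its barrier.
If Er has the same potential at both points, then
\begin{equation}
\alpha_\text{min}I(\bm r_1)\leq4|U_\text{Er}|\leq\alpha_\text{max}I(\bm r_2).
\end{equation}
With $\eta_*=1-\alpha_\text{min}/\alpha_\text{max}$, the depth $U=\alpha_\text{Li}[I(\bm r_1)-I(\bm r_2)]/4$ is at most $\eta_*|U_\text{Li}(\bm r_1)|$.
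Hence
\begin{equation}
\gamma/U\geq R/\eta_*.
\label{eq:bound}
\end{equation}
The quantities $\eta_*$ and $\eta$ differ only through the vector polarizability, which vanishes linearly with $\omega$.
The field~\eqref{eq:field} therefore saturates the bound in the long-wavelength limit.

For numbers we choose the CO$_2$-laser wavelength of $10.6~\mu$m, at which both Li~\cite{ohara} and Er~\cite{ulitzsch} have been trapped.
Here $R=8.9\times10^{-4}$~mHz/$\mu$K.
We know of no measurement of $\eta$ at this wavelength and adopt $\eta=1.8(8)\%$, measured at 1064~nm~\cite{becher}.
This gives $\theta_0=89.5^\circ$ and $\gamma/U=0.049$~mHz/$\mu$K.
The scattering is 98 times lower than at 841~nm and 13 times lower than is possible at 1299~nm.
Each photon also carries less momentum, so the recoil heating of Li drops by factors of $1.6\times10^4$ and $900$, respectively.
Other estimates of the static anisotropy range from $1.4\%$ to $3.6\%$~\cite{sm}, corresponding to $0.064$ and $0.025$~mHz/$\mu$K.
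The E1 floor is beaten for any $\eta>0.18\%$.

The method is not restricted to one standing wave.
By tilting the beams at fixed polarizations, $\bm K=\bm k_+-\bm k_-$ can be placed anywhere in the ellipsoid
\begin{equation}
\frac{K_z^2}{K_0^2}+\frac{K_\perp^2}{4k^2}\leq1,\qquad K_0=\frac{2k\rho}{\sqrt{1+\rho^2}}\approx\sqrt2\,k,
\label{eq:ellipsoid}
\end{equation}
with no loss of contrast~\cite{sm}.
Mutually detuned beam pairs add their potentials.
Any finite sum $\sum_jV_j\cos(\bm K_j\cdot\bm r+\phi_j)$ with $V_j>0$ and $\bm K_j$ in this ellipsoid can thus be imposed on Li, while Er stays force-free and
\begin{equation}
\gamma\leq\frac{2R}{\eta}\sum_jV_j.
\label{eq:general}
\end{equation}
For a dimple, where all terms are minimal at one point, the depth is at least $\sum_jV_j$.
The scattering is then within a factor of two of Eq.~\eqref{eq:main}.
Pairs with exactly orthogonal polarizations, as in a lin$\perp$lin lattice~\cite{mckay}, have uniform intensity and act on Er alone.
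Combining both kinds of pairs gives independent potentials for the two species.

The low scattering has three costs.
First, the constant in Eq.~\eqref{eq:UEr} follows the beam profiles, so the selectivity holds only on scales smaller than the beams.
Er feels a smooth envelope of depth $\alpha_\parallel U/\eta\alpha_\text{Li}\approx50\,U$.
The argument leading to Eq.~\eqref{eq:bound} shows that such an offset is unavoidable.
As an example, two counterpropagating 13~W beams with waists of $200~\mu$m give Li a lattice of depth $20E_r=0.28~\mu$K and an on-site frequency of 2.6~kHz.
A Li atom then scatters one photon every 20 hours.
The envelope for Er is $14~\mu$K deep, with a radial frequency of 42~Hz, similar in depth to the common trap of Ref.~\cite{demartino}.
Much deeper selective traps would compress Er noticeably.
Second, the lattice period is at least $\lambda/2=5.3~\mu$m.
Shorter periods can be traded for scattering, and Eq.~\eqref{eq:main} remains below the E1 floor down to $\lambda\approx5~\mu$m.
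Third, an error $\delta\theta$ in the polarization angle leaves Er a lattice of depth $100\,|\delta\theta|\,U$~\cite{sm}.
A selectivity of $1\%$ requires control at the level of 0.1~mrad.
Our rates cover photon scattering only, and technical noise and background-gas collisions must be added in an experiment.

In summary, every infrared tune-out wavelength for an Er-Li mixture is subject to a scattering floor set by the lowest Er resonance, and a polarization tune-out is not.
At $10.6~\mu$m we predict a gain of two orders of magnitude in scattering and four in recoil heating over the best realized trap.
The prediction can be tested with the modulation spectroscopy of Ref.~\cite{demartino}, scanning the angle instead of the wavelength.
Through Eq.~\eqref{eq:angle}, such a scan would also measure $\alpha_t/\alpha_s$ without any intensity calibration.
The construction needs only one anisotropic and one isotropic partner, so it carries over to Dy~\cite{ravensbergen} and to other alkali atoms.
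It is well suited to lattice fermions immersed in a cold bath~\cite{griessner,karpov}.

\textit{Data availability}\\
No data were generated. All numbers follow from the formulas and the published atomic data given here.

\clearpage

\section*{Supplemental Material}

\subsection*{Theory of light shifts and photon scattering}

To second order in the E1 coupling, the ground level responds through the operator
\begin{equation}
\hat\alpha_{ij}=\frac1\hbar\sum_n\left[\frac{d_i|n\rangle\langle n|d_j}{\omega_n-\omega}+\frac{d_j|n\rangle\langle n|d_i}{\omega_n+\omega}\right].
\end{equation}
For the state $|g\rangle$, the tensor of the main text is $\bm\alpha=\langle g|\hat{\bm\alpha}|g\rangle$, and
\begin{equation}
\bm E^\dagger\bm\alpha\bm E=\frac1\hbar\sum_n\left[\frac{|\langle n|\bm d\cdot\bm E|g\rangle|^2}{\omega_n-\omega}+\frac{|\langle n|\bm d\cdot\bm E^*|g\rangle|^2}{\omega_n+\omega}\right].
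\end{equation}
This is positive when $\omega$ lies below all E1 resonances, which excludes an E1 tune-out there.
Below the lowest excited level, the same sign argument applies to all multipoles.
The only exceptions are the diamagnetic term and the magnetic coupling among the Zeeman sublevels.
They contribute less than $0.1$~a.u.\ at the wavelengths considered ($1~\text{a.u.}=4\pi\epsilon_0a_0^3$) and cannot cancel a polarizability of 150~a.u.

Within a level of angular momentum $J$, the operator decomposes as~\cite{lekien}
\begin{equation}
\hat\alpha_{ij}=\alpha_s\delta_{ij}-i\alpha_v\frac{\epsilon_{ijk}J_k}{2J}+\frac{3\alpha_tQ_{ij}}{J(2J-1)},
\label{eq:decomp}
\end{equation}
with $Q_{ij}=(J_iJ_j+J_jJ_i)/2-\delta_{ij}\bm J^2/3$.
For $m_J=-J$ this gives $\alpha_{zz}=\alpha_\parallel$, $\alpha_{xx}=\alpha_\perp$ and $\alpha_{xz}=0$.
The eigenvalues of $\bm\alpha$ are $\alpha_\parallel$ and $\alpha_\perp\pm\alpha_v/2$.
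For $|\alpha_v|/2<\alpha_\perp-\alpha_\parallel$ it follows that $0\leq\eta_*-\eta\leq|\alpha_v|/2\alpha_\perp$.
The antisymmetric part of $\hat\alpha_{ij}$, and hence $\alpha_v$, is odd in $\omega$.

If the photon energy is below the first excited level, scattering can only end in a sublevel $|f\rangle$ of the ground level.
The Kramers-Heisenberg formula~\cite{loudon} then gives
\begin{equation}
\gamma=\frac{k^3}{12\pi\epsilon_0\hbar}\sum_f\left|\langle f|\hat{\bm\alpha}\bm E|g\rangle\right|^2.
\label{eq:KH}
\end{equation}
The contributions of different lines add as amplitudes, not as rates.
For Li the nonscalar parts are below $10^{-4}\alpha_\text{Li}$ at all wavelengths in Table~\ref{tab}, and Eq.~\eqref{eq:KH} reduces to Eq.~\eqref{eq:R}.

For Er, the term $f=g$ is at most $\alpha_\text{max}^2|\bm E|^2$.
The other terms involve only $\hat\beta_{ij}=\hat\alpha_{ij}-\alpha_s\delta_{ij}$.
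By the Cauchy-Schwarz inequality, their sum is at most $|\bm E|^2$ times
\begin{equation}
\sum_{ij}\langle\hat\beta_{ij}^\dagger\hat\beta_{ij}\rangle=\frac{J+1}{2J}\alpha_v^2+\frac{3(J+1)(2J+3)}{2J(2J-1)}\alpha_t^2,
\end{equation}
where we used $\sum_{ij}Q_{ij}Q_{ij}=J(J+1)(2J-1)(2J+3)/6$.
We take $\alpha_s=149$~a.u.\ and allow for $-5\leq\alpha_t\leq0$ and $|\alpha_v|\leq1$, in a.u.
Then $\alpha_\text{max}\leq152$~a.u., and spin-changing scattering adds less than $0.3\%$.
With $\alpha_\text{Li}=164.8$~a.u.\ we find $\gamma_\text{Er}<0.86\,\gamma_\text{Li}$ at every point and for every polarization.

The recoil heating of Li follows from the momentum diffusion in a structured field~\cite{gordon},
\begin{equation}
\dot E=E_r\,\frac{k^3\alpha_\text{Li}^2}{12\pi\epsilon_0\hbar}\Big[|\bm E|^2+k^{-2}\sum_i|\nabla E_i|^2\Big].
\end{equation}
For a running wave this is $2E_r\gamma$.
For the standing wave~\eqref{eq:field} the bracket equals $(1+\rho^2)\mathcal E^2$ everywhere, so $\dot E\leq2E_r\gamma$ with the peak rate $\gamma$.

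Finally, we justify the remark on $\sigma^-$ light.
It is known that Rayleigh scattering vanishes at a tune-out wavelength, while Raman scattering generally remains~\cite{hoehn}.
Consider Er in $|6,-6\rangle$ and a $\sigma^-$ plane wave along $\hat{\bm z}$, near 841 or 1299~nm.
The emitted dipole photon carries an angular momentum projection of $0$ or $\pm1$, so the final state has even parity and $m_J\leq-6$.
All excited even levels below the photon energy have $J\leq5$~\cite{nist}.
The only open channel is therefore elastic, and its amplitude is the $\sigma^-$ polarizability.
At the tune-out for this polarization, Er does not scatter at this order.

\subsection*{Beam geometry for general potentials}

The wave vectors transverse to the polarizations $\hat{\bm z}\pm\rho\hat{\bm x}$ are
\begin{equation}
\bm k_\pm=k\left[\hat{\bm y}\cos\varphi_\pm+\frac{\rho\hat{\bm z}\mp\hat{\bm x}}{\sqrt{1+\rho^2}}\sin\varphi_\pm\right],
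\end{equation}
with free angles $\varphi_\pm=\sigma\pm\delta$.
Equations~\eqref{eq:field}--\eqref{eq:ULi} hold for all of them.
Setting $t=\sin\delta$, their difference satisfies
\begin{equation}
K_z=K_0\,t\cos\sigma,\qquad K_\perp^2=4k^2\,\frac{1+\rho^2t^2}{1+\rho^2}\sin^2\sigma.
\end{equation}
Take a target $\bm K$ in the ellipsoid~\eqref{eq:ellipsoid} with $K_z\neq0$.
A suitable $\sigma$ exists if
\begin{equation}
F(t)=\frac{K_z^2}{K_0^2t^2}+\frac{K_\perp^2(1+\rho^2)}{4k^2(1+\rho^2t^2)}=1.
\end{equation}
We have $F(1)\leq1$ by assumption and $F(|K_z|/K_0)\geq1$, so a solution exists by continuity.
For $K_z=0$, the choice $t=0$ covers $K_\perp^2\leq4k^2/(1+\rho^2)$, and $\sigma=\pi/2$ covers the remaining range up to $4k^2$.
The axis $\hat{\bm x}$ can be any direction normal to the bias field.
Rotating the beam pair about $\hat{\bm z}$ therefore orients $\bm K_\perp$ at will.

We assign one pair to each Fourier component, with $\eta\alpha_\text{Li}\mathcal E_j^2/8=V_j$ and the appropriate phase.
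The pairs are offset from each other by radio frequencies far above the motional frequencies and away from Zeeman resonances, so that their cross terms average out.
Each pair adds a constant to $U_\text{Er}$.
The total Li shift is at most $\sum_j\alpha_\text{Li}\mathcal E_j^2/4=(2/\eta)\sum_jV_j$, which proves Eq.~\eqref{eq:general}.
If all cosines equal $-1$ at one point, the modulation there is $-\sum_jV_j$.
Its spatial mean is zero, so the peak-to-valley depth is at least $\sum_jV_j$.

\subsection*{Residual potentials for Er}

\textit{Polarization errors.}
Let the polarizations make angles $\beta\pm\theta/2$ with the bias field.
Up to a common factor, the interference terms are
\begin{align}
c_\text{Li}&=\alpha_\text{Li}\cos\theta,\\
c_\text{Er}&=\alpha_\perp\left[\cos\theta-\tfrac{\eta}{2}(\cos\theta+\cos2\beta)\right].
\end{align}
Expanding around $\theta=\theta_0$ and $\beta=0$, to leading order in $\eta$,
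\begin{equation}
\frac{c_\text{Er}}{c_\text{Li}}=\frac{2\alpha_s}{\alpha_\text{Li}}\left[\beta^2-\frac{\delta\theta}{\eta}\right].
\end{equation}
The coefficient of $\delta\theta$ has magnitude 100.
The bias direction enters only quadratically, and $\beta=2^\circ$ leaves $0.2\%$.
A stray ellipticity acts like $\delta\theta$, but in quadrature.

\textit{Mixing of Zeeman sublevels.}
Inserting Eq.~\eqref{eq:field} into Eq.~\eqref{eq:decomp}, the off-diagonal light shift consists of a tensor term proportional to $J_x^2$ and a vector term proportional to $J_y$.
They couple $m_J=-J$ to $-J+2$ and $-J+1$, with matrix elements
\begin{equation}
|W_2|\leq\frac{\alpha_\parallel U}{\alpha_\text{Li}\sqrt{J(2J-1)}},\qquad |W_1|\leq\frac{|\alpha_v|\,U}{\eta\alpha_\text{Li}\sqrt{8J}}.
\end{equation}
For a Zeeman splitting $\hbar\omega_Z\gg U$ and $|\alpha_v|\leq1$~a.u., the resulting shift is
\begin{equation}
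\frac{|W_1|^2}{\hbar\omega_Z}+\frac{|W_2|^2}{2\hbar\omega_Z}\leq0.01\,\frac{U^2}{\hbar\omega_Z}.
\end{equation}
At the field of 1.3~G used in Ref.~\cite{karpov}, $\hbar\omega_Z\approx100~\mu$K.
For $U=1~\mu$K the residual is then $10^{-4}U$.

\textit{Higher multipoles.}
The largest non-E1 response at $10.6~\mu$m is the magnetic coupling between Zeeman sublevels, $g_J^2\mu_B^2J/\hbar\omega c^2=0.025$~a.u.
This is $1\%$ of $\alpha_\perp-\alpha_\parallel$.
Such terms do not spoil the cancellation.
For any linear response, the interference term of two plane waves is linear in the polarization of the second wave.
Setting it to zero is one linear equation on a two-dimensional complex space and always has a solution.
The higher multipoles only displace this solution slightly.

\textit{Finite beams.}
In the paraxial approximation the Er interference term vanishes for arbitrary beam profiles.
For a waist $w$, nonparaxial corrections to the overlap of the two polarizations are of order $(kw)^{-2}$.
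We therefore estimate a residual of order $2U/\eta k^2w^2$, which is below $0.01\,U$ for $w=200~\mu$m.

\subsection*{Atomic data}

For Li we use the D lines at $\tilde\nu_D=14\,903.6$~cm$^{-1}$, with oscillator strength $0.747$, and a constant remainder fixed by the static value of $164.1$~a.u.~\cite{tang}:
\begin{equation}
\frac{\alpha_\text{Li}}{\text{a.u.}}=\frac{162.0}{1-\tilde\nu^2/\tilde\nu_D^2}+2.1.
\end{equation}
Equation~\eqref{eq:R} becomes
\begin{equation}
R=1.746\times10^8\,(ka_0)^3\,\frac{\alpha_\text{Li}}{\text{a.u.}}~\frac{\text{mHz}}{\mu\text{K}}.
\end{equation}
The rows of Table~\ref{tab} correspond to $\tilde\nu=11\,896$, $7697$, $7177$, $5035$, $4134$~\cite{nist} and $943.4$~cm$^{-1}$.
The respective Li polarizabilities are $448.5$, $223.0$, $213.0$, $185.0$, $177.6$ and $164.8$~a.u.
At $10.6~\mu$m the recoil energy of $^6$Li is $14.2$~nK.

For Er we use the calculated static value $\alpha_s=149$~a.u.~\cite{becher}.
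The quantity $\kappa_0=3\alpha_t/2\alpha_s$ of that reference equals $-\eta$ to leading order.
It was measured to be $-1.8(8)\%$ at 1064~nm, and calculated to be $-4.7\%$ at 1064~nm and $-4.1\%$ at 1570~nm.
Extrapolating the calculated values linearly in $\omega^2$ gives a static $\eta=3.6\%$.
Applying the same relative dispersion to the measured value gives $1.4\%$.
The earlier calculation of Ref.~\cite{lepers} gives a static value between these two.
This spread is the dominant uncertainty of our numerical predictions.
It does not affect the cancellation, the $\lambda^{-3}$ law or the bound~\eqref{eq:bound}.

\end{document}
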